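# Optimal Preprocessing for On-Line Product Queries up to an Additive Linear Term

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ elements of a semigroup, how many products must be precomputed so that the product of any run of consecutive elements can be assembled from at most $k$ of them? Alon and Schieber determined this number up to a factor depending on $k$. We determine it up to an additive $O(n)$, uniformly for all $k\ge2$. It is $n\log n$ for two steps and $n\log_\varphi\log n$ for three steps, where $\varphi$ is the golden ratio. It is $2n\log^*n$ for four steps, $n\log^*n$ for five, $2n\log^{**}n$ for six, $n\log^{**}n$ for seven, and so on. The lower bounds hold even for commutative semigroups.

For products along the paths of a tree, the worst-case answer is the same when the semigroup is commutative, and twice as large in general.

We also show that the sharp bounds do not extend to idempotent semigroups, where $0.994\,n\log n+O(n)$ products suffice for two steps.

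## 1 Introduction

Let $(S,\circ)$ be a semigroup. We study the two problems considered by Alon and Schieber [AS].

*Linear Product Query.* The input is a sequence $s_1,\dots,s_n\in S$. A query specifies $i\le j$ and asks for $s_i\circ\cdots\circ s_j$.

*Tree Product Query.* The input is a tree whose $n$ vertices are labelled by elements of $S$. A query specifies vertices $u,v$ and asks for the product of the labels on the path from $u$ to $v$.

A *$k$-step scheme* fixes a list of formal products of input elements to be stored. For each query it names at most $k$ of them whose product is the answer, whatever the input. The *size* of the scheme is the length of the list, single elements included. We do not charge for locating a stored product.

Let $A_0(j)=2j$, and for $r\ge1$ let $A_r(0)=1$ and $A_r(j)=A_{r-1}(A_r(j-1))$. Put
$$\lambda_r(x)=\min\{j\ge0: A_r(j)\ge x\}.$$
This is $\lambda(2r,x)$ in the notation of [AS]. Thus $\lambda_1(x)=\lceil\log x\rceil$ and $\lambda_2(x)=\log^*x$. With $\varphi=(1+\sqrt5)/2$, define
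$$g_2(n)=\log n,\qquad g_3(n)=\log_\varphi\log n,$$
$$g_{2r}(n)=2\lambda_r(n),\qquad g_{2r+1}(n)=\lambda_r(n)\qquad(r\ge2).$$
Unmarked logarithms are binary. **All implied constants are absolute**, so $k$ may grow with $n$. Our results are as follows.

**Theorem 1** (*Linear Product Query*). For all $k,n\ge2$, the minimum size of a $k$-step scheme is $n\,g_k(n)+O(n)$. This holds both for arbitrary semigroups and for commutative semigroups.

**Theorem 2** (*Tree Product Query*). For all $k,n\ge2$, the minimum size of a $k$-step scheme for the worst $n$-vertex tree is $n\,g_k(n)+O(n)$ for commutative semigroups, and $2n\,g_k(n)+O(n)$ for arbitrary semigroups.

The lower bound of [AS] also applies to idempotent semigroups, in which the stored products used for a query may overlap. Theorem 1 cannot be extended in this way.

**Theorem 3.** There is a family of $3.3\,n\log_{10}n+O(n)$ intervals such that every interval in $[1,n]$ is the union of at most two of them.

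Since $3.3/\log10<0.994$, this is asymptotically smaller than the usual table of all intervals whose lengths are powers of two (see, e.g., [BF]).

Yao [Ya] found the inverse Ackermann trade-off for the linear problem, and Chazelle [Ch] extended it to trees. [AS] gives the order of magnitude $\Theta(n\lambda(k,n))$ for each fixed $k$, and the same upper bound on trees with $2k$ steps. On trees the number of steps was later reduced to $k$, and the constant in the upper bound was made independent of $k$ [BTS, So, KLMS]. Hu, Tao, Yang and Zhou [HTYZ] proved a lower bound of the right order for non-constant $k$. Lower bounds for the related spanner problem appear in [LMS]. These results all leave a multiplicative gap. Already for $k=2$, the bounds of [AS] are about $\frac12n\log n$ and $n\log n$.

Our upper bounds use the recursive decomposition of [AS], which stores a prefix and a suffix product for every element at every level. For odd $k$ we store only one of the two, and alternate the direction from level to level. For $k=3$, the logarithms of the block sizes then satisfy a Fibonacci recurrence.

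The main difficulty in the lower bound is that a stored product has two ends, so counting products at their ends loses a factor of two. We give each product at most one *owner*, and show by a dimension argument that an unowned product is of little use. We then bound from below the number of products owned by each individual point.

Section 2 treats the Linear Product problem and proves Theorems 1 and 3. Section 3 treats trees, and Section 4 lists open problems.

## 2 The Linear Product Query

We first record some facts about $A_r$ and $\lambda_r$ for $r\ge1$. By induction, $A_r(j+1)\ge2A_r(j)$. Hence $A_{r+1}(j)\ge A_r(2^{j-1})$ for $j\ge1$. It follows that $\lambda_{r+1}(x)\le\lambda_r(x)\le\lceil\log x\rceil$, and that $A_{r+1}(j)\ge A_r(j+1)$ for $j\ge3$. Moreover,
$$\lambda_{r+1}(x)=1+\lambda_{r+1}(\lambda_r(x))\quad(x>1),\qquad \lambda_r(xy)\le\lambda_r(x)+\lambda_r(y).\tag{1}$$
The identity follows from the definition. For the inequality, note that the ratio $A_r(j+1)/A_r(j)$ equals $A_{r-1}(z)/z$ with $z=A_r(j)$. It is therefore nondecreasing in $j$, which gives $A_r(i+j)\ge A_r(i)A_r(j)$.

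**Lemma 1.** Suppose $j\ge1$ and $y_0,\dots,y_m\ge1$ satisfy $\lambda_j(y_{i+1})\le(2y_i)^3$. Then $m\ge\lambda_{j+1}(y_m)-\lambda_{j+1}(y_0)-4$.

*Proof.* Put $Y_i=32y_i^3$. By (1), $\lambda_j(Y_{i+1})\le5+24y_i^3\le Y_i$, so $\lambda_{j+1}(Y_{i+1})\le1+\lambda_{j+1}(Y_i)$. Also $\lambda_j(Y_0)\le8y_0$, so $\lambda_{j+1}(Y_0)\le\lambda_{j+1}(y_0)+4$. ∎

### 2.1 The upper bound

Let $T$ be the path on $0,1,\dots,n$, with $s_i$ placed on the edge $\{i-1,i\}$. A *link* is a pair of vertices, and stands for the product between them. A set of links is a *$k$-shortcutting* if any two vertices are joined by a route of at most $k$ links that advances monotonically along the path between them.

Write $m$ for the number of vertices of $T$. We construct a $k$-shortcutting with $m\,g_k(m)+O(m)$ links. The description is worded for a general tree, so that Section 3 can reuse it.

*The construction for two steps.* This case is standard. Choose a vertex whose removal leaves components of size at most $m/2$, link it to all other vertices, and recurse in the components. This uses at most $m\log m$ links.

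*The hierarchy of pieces.* Attach a dummy leaf to $T$. Links to it will simply be discarded. A *piece* is a subtree of $T$ with at most two outside neighbours, counting the dummy. These neighbours are its *exits*. The *median* of three vertices is the vertex common to the three paths between them. We need the following *splitting property*.

> For every piece $C$ and every $\ell\ge1$ there is a set $Z\subseteq C$, closed under medians, such that $|Z|\le2|C|/\ell$ and every component of $C-Z$ is a piece with at most $\ell$ vertices.

On a path, take every $(\lfloor\ell\rfloor+1)$-th vertex. Let $T[Z]$ be the graph joining two vertices of $Z$ when no other vertex of $Z$ lies between them. If $Z$ is nonempty, closure under medians makes $T[Z]$ a tree. Its paths are subsequences of paths of $T$.

Choose numbers $\ell_0<\dots<\ell_h$ with $\ell_h\ge m$. The only piece of level $h$ is $T$. A piece $C$ of level $t\ge1$ is split with $\ell=\ell_{t-1}$ by a set $Z(C)$. The components are its *children*, and have level $t-1$. For a piece of level $0$, put $Z(C)=C$ and link all pairs in $C$. Pieces of the same level are disjoint, and the sets $Z(C)$ partition the vertices.

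For a query $u,v$, let $C$ be the lowest piece containing both. If $C$ has level $0$, one link suffices. Otherwise the path from $u$ to $v$ meets $Z(C)$. Let $p$ and $q$ be its first and last vertices in $Z(C)$. Either $u=p$, or $p$ is an exit of the child $C_u$ containing $u$. The same holds for $v$, $q$ and $C_v$.

*The construction for $k=2r\ge4$ steps.* We prove by induction on $r$ that $m(2\lambda_r(m)+13)$ links suffice. The case $r=1$ was done above. Take $\ell_t=2^{t+3}A_r(t)$ and $h=\lambda_r(m)$.

(i) In every piece, link each vertex to the exits. This takes at most $2mh$ links.

(ii) For each piece $C$ of level $t\ge1$, add a $(2r-2)$-shortcutting of $T[Z(C)]$.

The route through $u,p,q,v$ has at most $2r$ links. In (ii) we have $|Z(C)|\le4A_r(t)$, so $\lambda_{r-1}(|Z(C)|)\le3A_r(t-1)$. The cost for $C$ is therefore at most
$$\frac{2|C|}{\ell_{t-1}}\cdot19A_r(t-1)=9.5\cdot2^{-t}|C|.$$
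Thus (ii) costs at most $9.5m$ in total. Level $0$ costs at most $3.5m$, which completes the induction.

*Near and far exits.* For odd $k$ we replace (i) by a cheaper rule. Both the *near* and the *far* exit of $T$ are the dummy. For a child of $C$, the near exit is the one on the way to the **far** exit of $C$. Its far exit is its other exit, or the same one if it has only one.

(i′) In every piece $C$, link each vertex to the near exit, and link each vertex of $Z(C)$ to the far exit. This takes at most $mh+m$ links.

This rule has two properties.

(a) Every vertex $v$ of a piece $C$ reaches the far exit in at most two links. If $v\in Z(C)$, put $w=v$. Otherwise let $w$ be the near exit of the child containing $v$, which is linked to $v$. In both cases $w$ lies on the way to the far exit of $C$, and either equals it or belongs to $Z(C)$.

(b) In a query, either $u$ is equal or linked to $p$, or $v$ is equal or linked to $q$. Indeed, suppose $u\ne p$ and $p$ is not the near exit of $C_u$. Then the way from $v$ to the far exit of $C$ passes through $q$, $p$ and $C_u$. So $v=q$, or $q$ is the near exit of $C_v$.

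*The construction for $k=2r+1\ge5$ steps.* Use the same $\ell_t$ as for $2r$ steps, with (i′) and (ii). By (a) and (b), going from $u$ to $p$ and from $q$ to $v$ takes at most three links altogether. Going from $p$ to $q$ takes at most $2r-2$. The size is at most $m(\lambda_r(m)+14)$.

*The construction for three steps.* Take $\ell_t=2^{\varphi^t+t}$ and $h=\lceil\log_\varphi\log m\rceil$. Use (i′). In addition, link each vertex of $Z(C)$ to all other vertices of $Z(C)$, and to all vertices of $Z(C')$ for every child $C'$ of $C$.

By (b) we may assume that $u$ is equal or linked to $p$. By the proof of (a), $v$ is equal or linked to a vertex $w$ between $q$ and $v$ such that $w=q$ or $w\in Z(C_v)$. Hence $u,p,w,v$ is a route.

Pieces of levels $0$ and $1$ have bounded size. For a piece $C$ of level $t\ge2$, the identity $\varphi^t=\varphi^{t-1}+\varphi^{t-2}$ bounds the number of additional links by
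$$\frac{2|C|}{\ell_{t-1}}\cdot\frac{4\ell_t}{\ell_{t-2}}=64\cdot2^{-t}|C|.$$
The total is $mh+O(m)$. This proves the upper bound in Theorem 1.

*Remark.* Call a link *main* if it comes from (i), or is a link to a near exit in (i′). Call the remaining $O(m)$ links *minor*. For $k=2$, regard all links as main. Compute the products in order of length. A main link costs one multiplication, since it extends a neighbour's link. A minor link costs at most $k$, using a query that is one element shorter. So for fixed $k$ the optimal number of multiplications in the preprocessing is also $n\,g_k(n)+O(n)$.

### 2.2 The lower bound

Take the $s_i$ to be the generators of a free commutative semigroup. A scheme then yields an *exact $k$-cover*. This is a family $\mathcal P$ of nonempty subsets of $[1,n]$ such that every interval $(x,y]=\{x+1,\dots,y\}$ is a disjoint union of at most $k$ members. The members need not be intervals. We prove that
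$$|\mathcal P|\ge n\,g_k(n)-O(n).$$

Call $0,\dots,n$ *points*. A member $Q$ has *left end* $\min Q-1$ and *right end* $\max Q$. Its *length* is the distance between its ends. Fix one partition for every query $(x,y]$, and call its sets the *parts* of the query. The *first* part has left end $x$, and the *last* part has right end $y$. These two may coincide.

*The lower bound for $k=2$.* We begin with the dichotomy used in [AS]. Let $m$ be the largest point such that every $x<m$ is the left end of a member with right end at least $m$. Clearly $m\ge1$. If $m<n$, some $x\le m$ is not the left end of any member with right end beyond $m$. The queries $(x,y]$ then show that every $y>m$ is the right end of a member with left end at most $m$.

Form a multigraph $G$ on the points, with an edge $ab$ for every member whose ends satisfy $a\le m\le b$. Let $d$ be the number of components that avoid $m$. Each of them has points on both sides of $m$.

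Consider an ordered pair $(C,C')$ of distinct such components, and choose $x\in C$, $y\in C'$ with $x<m<y$. The first part $Q$ and last part $Q'$ of $(x,y]$ are distinct, and at least one of them gives an edge of $G$. Suppose $Q'$ does. Then $Q$ determines $x$. It also determines $\min Q'$, as the least integer above $x$ outside $Q$. Hence $Q$ determines $(C,C')$. Symmetrically, if $Q$ gives an edge, then $Q'$ determines $(C,C')$.

It follows that $d(d-1)\le2|\mathcal P|$. So $G$ has at least $n-d\ge n-1-\sqrt{2|\mathcal P|}$ edges.

Let $f(K)$ be the minimum size of an exact $2$-cover on $K-1$ points, with $f(1)=f(2)=0$. The members outside $G$ form exact $2$-covers on the two sides of $m$. Thus for $K\ge3$ there are $1\le K_1\le K_2$ with $K_1+K_2=K$ and
$$f(K)\ge f(K_1)+f(K_2)+K-3-\sqrt{2f(K)}.$$
We claim that $f(K)\ge K\log K-c(K-K^{2/3})$ for a large constant $c$. In the inductive step we may assume $f(K)\le K\log K$. With $H$ the binary entropy function, it suffices to check that
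$$K\bigl(1-H(K_1/K)\bigr)+c\bigl(K_1^{2/3}+K_2^{2/3}-K^{2/3}\bigr)\ge3+\sqrt{2K\log K}.$$
The second term on the left is at least $0.4cK_1^{2/3}$, which suffices if $K_1\ge K/4$. Otherwise the left side is at least $K/6+0.4c$, which also suffices. This settles $k=2$.

*The lower bound for $k>2$.* Put $r=\lfloor k/2\rfloor$, and assume as we may that $|\mathcal P|\le n^2$. Let $\mathcal P_t$ consist of the members of length at most $A_r(t)$. Let $t^*$ be the largest $t\ge0$ with $|\mathcal P_t|\ge2nt$. We count the members of $\mathcal P_{t^*}$ directly. For $t>t^*$ we exploit the bound $|\mathcal P_t|<2nt$. The proof has four stages.

*Stage 1: Owners.* Let $t>t^*$. A point $x$ is *crowded at level $t$* if, for some integer $\rho\ge1$, more than $t^4\rho$ members of $\mathcal P_t$ have an end in $[x-\rho,x+\rho]$.

Choose one such interval for each crowded point. Selecting greedily by decreasing radius (Vitali's argument) gives disjoint intervals whose threefold dilations cover all crowded points. Their radii sum to at most $2|\mathcal P_t|/t^4$. So $O(n/t^3)$ points are crowded at level $t$.

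Let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^{n+1}$. The *objects* of level $t$ are the points and the members of $\mathcal P_t$. There are at most $4nt$ of them. Represent a point $y$ by $e_y$, and a member $Q$ by
$$\partial Q=\sum_{i\in Q}(e_i-e_{i-1}).$$
The first and last nonzero coordinates of $\partial Q$ are the ends of $Q$.

A *right witness* for a point $b$ is a set of at most $k$ objects whose span contains a vector with last nonzero coordinate $b$. *Left witnesses* are defined using the first nonzero coordinate. The point $b$ is *rich at level $t$* if it has $t^{4k}$ pairwise disjoint right witnesses, or that many pairwise disjoint left witnesses.

We bound the number of rich points by a sampling argument of the kind used by Katz and Trevisan [KT]. Keep each object independently with probability $t^{-4}$. The expected dimension of the span of the kept objects is at most $4n/t^3$. If $b$ has $t^{4k}$ disjoint right witnesses, one of them is kept entirely with probability at least $1/2$. Vectors with distinct last nonzero coordinates are linearly independent, so there are at most $8n/t^3$ such points $b$. By symmetry, $O(n/t^3)$ points are rich at level $t$.

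If $b$ is not rich, let $H_t(b)$ be the union of a maximal family of disjoint right witnesses. It has fewer than $kt^{4k}$ objects, and it meets every right witness for $b$.

Fix a large absolute constant $t_0$. Put $\theta(x)=A_r(t)$, where $t$ is the maximum of $t_0$, $t^*$ and all levels at which $x$ is crowded or rich. We say that $x$ *owns* a member with ends $x$ and $b$ if
$$\theta(x)<|x-b|\le\theta(b).$$
A member has at most one owner, and no owned member lies in $\mathcal P_{t^*}$.

*Stage 2: How far a few parts can reach.* For a set $M$ of positive integers containing $1$, let $M(D)$ be its largest element in $[1,D]$, and let $\#M(D)$ be the number of its elements in $[1,D]$. Throughout, $D$ is an integer.

Fix a point $x$. Let $R_1$ consist of $1,\dots,\theta(x)$ together with the lengths of the members that are owned by $x$ and have left end $x$.

For every $t$ with $A_r(t)>\theta(x)$, define a list $\Lambda_t$ of objects. It contains each member of $\mathcal P_t$ with left end $x$. It also contains $H_t(b)$ whenever $b$ is the right end of such a member and is not rich at level $t$. Since $x$ is not crowded, $|\Lambda_t|\le kt^{4k+4}\le t^{6k}$.

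**Lemma 2.** Let $D>\theta(x)$, $t=\lambda_r(D)$ and $0<y-x\le D$. Suppose the first part $Q$ of $(x,y]$ is longer than $R_1(D)$. Then the right end $b$ of $Q$ is neither crowded nor rich at level $t$. Moreover, $\Lambda_t$ contains $Q$, and it also contains $y$ or a second part of the query.

*Proof.* The member $Q$ is longer than $\theta(x)$ and is not owned by $x$. Hence $\theta(b)<b-x\le D$, which gives the first assertion. Summing over the other parts $Q'$, we have
$$\partial Q+e_x=e_y-\sum\partial Q'.$$
The last nonzero coordinate of this vector is $b$. So $y$ and the other parts form a right witness for $b$, which must meet $H_t(b)$. ∎

A set $R$ has *depth $i$* if, for every query $(x,y]$, either $y-x\in R$ or at least $i$ parts lie in $(x,x+R(y-x)]$.

Let $R^+$ be obtained from $R$ by adding every $\rho$ with the following property: for some $\rho'\in R$ with $\rho'<\rho$, a member has its left end in $[x,x+\rho']$ and its right end at $x+\rho$.

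If $R$ has depth $i$, then $R^+$ has depth $i+1$. Indeed, suppose $\rho'=R(y-x)<y-x$. The part containing $x+\rho'+1$ is an additional part, and its right end is $x+\rho$ for some $\rho\in R^+$.

Define $R_2$ to consist of $R_1^+$ and the numbers $\max(z-x,\,A_r(t-1)+1)$. Here $t$ ranges over the levels for which $\Lambda_t$ is defined, and $z$ ranges over the points in $\Lambda_t$ and the right ends of the members in $\Lambda_t$.

The set $R_2$ has depth $2$. To see this, let $D=y-x$. If $D\le\theta(x)$, then $D\in R_2$. Otherwise, if the first part has length at most $R_1(D)$, the argument just given applies. If it is longer, Lemma 2 applies.

For $i\ge2$ put $R_{i+1}=R_i^+$. Thus $R_i$ has depth $i$ for all $i\ge2$. Finally, let $R'$ consist of $1$ and the lengths of *all* members with left end $x$. This set has depth $1$.

Let $D>\theta(x)$, $t=\lambda_r(D)$ and $V=V(D)=t^{7k}$. Since $x$ is not crowded, $\#R^+(D)\le2t^4R(D)$ for every set $R$. Only the lists of levels at most $t$ contribute to $R_2\cap[1,D]$, and they contribute at most $t^{6k+1}$ numbers. Therefore
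$$\#R'(D)\le V,\qquad \#R_1(D)\le V\theta(x),\qquad \#R_{i+1}(D)\le V\,R_i(D)\quad(i\ge1).\tag{2}$$
Define $L_i$ and $L'$ symmetrically, looking to the left of $x$. They have the same properties.

*Stage 3: The two reaches cannot both be short.* We consider the following *test pairs* $(R,L)$:

- $(R_r,L_r)$, if $k=2r+1$;
- $(R',L_2)$ and $(R_2,L')$, if $k=4$;
- $(R_{r-1},L_r)$ and $(R_r,L_{r-1})$, if $k=2r\ge6$.

For $k\ge4$, the depths in each test pair add up to $k-1$.

**Lemma 3.** Fix a test pair, and let $D=2^u$ with $A_r(t^*)<D\le n$. Only $O(n/u^2)$ points $x$ satisfy both $\theta(x)<D$ and $R(D)L(D)<D/u^{46}$.

*Proof.* Divide these points into $u$ classes according to $\lfloor\log R(D)\rfloor$. For each nonempty class $X$ there are positive integers $a,b$ with $ab\le2D/u^{46}$ such that $R(D)\le a$ and $L(D)\le b$ throughout $X$. We count the pairs $x,y\in X$ with $0<y-x\le D$.

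There are $O(nab)$ pairs with $y-x\le a+b$. Consider any other pair, and suppose first that $k\ge4$. By the depths, $k-1$ of the parts lie in $(x,x+a]\cup(y-b,y]$. The one remaining part covers everything in between. So its left end is in $[x,x+a]$ and its right end is in $[y-b,y]$. A member can play this role for at most $4ab$ pairs, and at most $2nu$ members have length at most $D$. This gives $O(nu\,ab)$ pairs.

For $k=3$ the same count applies unless the first part is longer than $a$ or the last part is longer than $b$. By symmetry, suppose the former, and apply Lemma 2 at $x$ with $t=u$. If $\Lambda_u$ contains $y$ or the last part, there are at most $u^{18}$ choices for $y$.

Otherwise the query has three parts, and $\Lambda_u$ contains the two that are not last. These two determine the left end $z$ of the last part, so there are at most $u^{36}$ choices for $z$. Either $y-z\le b$, or the mirror image of Lemma 2 shows that $z$ is not crowded. Given $z$, there are thus at most $b+u^4$ choices for $y$.

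In all cases the number of pairs is $O(nu^{40}ab)=O(nD/u^6)$. On the other hand, cut the points into at most $2n/D$ blocks of at most $D$ consecutive points. If $|X|\ge4n/D$, convexity gives at least $|X|^2D/(8n)$ pairs within blocks. Hence $|X|=O(n/u^3)$, and we sum over the classes. ∎

Let $\tau(x)$ be twice the maximum of $\theta(x)$ and all values $2^u$ at which $x$ is one of the exceptional points of Lemma 3 for some test pair. Rounding $D$ down to a power of two, we see that every test pair at $x$ satisfies
$$R(D)\,L(D)\ge D/\log^{47}D\qquad\text{for }\tau(x)<D\le n.\tag{3}$$
We have $g_k(A_r(t))\le2t$, $g_k(2^u)=O(\log2u)$ and $g_k(2y)\le g_k(y)+2$. Since also $2t^*\le n$, it follows that
$$\sum_xg_k(\tau(x))\le2nt^*+O(n)+\sum_{t\ge1}O\!\left(\frac{n}{t^3}\,t\right)+\sum_{u\ge1}O\!\left(\frac{n}{u^2}\log2u\right)\le|\mathcal P_{t^*}|+O(n).\tag{4}$$

*Stage 4: Counting owned members.* We prove that every point $x$ owns at least
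$$g_k(n)-g_k(\tau(x))-O(1)\tag{5}$$
members. Summing (5) over $x$, adding $|\mathcal P_{t^*}|$ and using (4) then proves Theorem 1.

Fix $x$ and write $\tau=\tau(x)$. We may assume $\tau<n$. Since $\tau\ge2^{t_0}$, we may also assume that $\tau$ exceeds any given absolute constant. Recall that the elements of $R_1$ and $L_1$ above $\tau$ are lengths of members owned by $x$.

*(Case A) $k=3$.* Let $z_1\le\dots\le z_m$ be the logarithms of the lengths of the members that are owned by $x$ and longer than $\tau$. Put $z_{-1}=z_0=\log\tau$ and $z_{m+1}=\log(n+1)$. For $D=2^{z_{i+1}}-1$ we have $R_1(D)L_1(D)\le2^{z_i+z_{i-1}}$. By (3), or trivially if $D\le\tau$,
$$z_{i+1}\le z_i+z_{i-1}+47\log z_{i+1}+1.$$
Hence $z_{i+1}=O(z_i)$, and then $z_{i+1}\le z_i+z_{i-1}+O(\sqrt{z_i})$. The numbers $\zeta_i=\max_{j\le i}z_j\varphi^{-j}$ therefore satisfy $\zeta_{i+1}\le\zeta_i(1+O(\varphi^{-i/2}))$. The product of these factors converges, so $\log n=O(\varphi^m\log\tau)$. This is (5).

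*(Case B) $k=4$ or $5$.* Put $\tau'=2^{\lceil\log\tau\rceil^4}$, so that $\lambda_2(\tau')\le\lambda_2(\tau)+1$. We may assume $\tau'<n$. Let $\tau'<D\le n$. For a test pair, put $p=\#R(D)$ and $q=\#L(D)$. We first show that
$$p\log(q+1)\ge\tfrac12\log\log D.\tag{6}$$
By symmetry, the same then holds with $p$ and $q$ interchanged.

Let $w=\log\tau+47\log\log D+1$, so that $w\le\sqrt{\log D}$. List the elements of $(R\cup L)\cap[1,D]$ in increasing order, followed by $D+1$. For consecutive entries $v<v'$, applying (3) at $v'-1$ gives
$$\log v'\le\log v+\log R(v)+w.$$
This is trivially true if $v'-1\le\tau$. From an element $\rho$ of $R$, at most $q$ such steps lead to the next element $\rho'$ of $R\cup\{D+1\}$. So $\log\rho'+w\le(q+1)(\log\rho+w)$. Starting from $\rho=1$, we obtain $\log D\le(q+1)^pw$, which proves (6).

In the present case $V\le(\log^*D)^{35}$. For $k=4$, (2) and (6) give $V\log(2VL_1(D))\ge\frac12\log\log D$. As $D$ is large,
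$$\log(2L_1(D))\ge\sqrt{\log\log D}.$$
Let $y_1<\dots<y_m$ be the elements of $L_1$ above $\tau'$, and put $W_i=\log(2y_i)$.

For $k=5$, the same reasoning gives
$$\min(R_1(D),L_1(D))\cdot\log\bigl(2\max(R_1(D),L_1(D))\bigr)\ge\sqrt{\log\log D}.$$
Here let $y_1\le\dots\le y_m$ be the lengths of all members that are owned by $x$ and longer than $\tau'$, and put $W_i=y_{i-1}\log(2y_i)$.

In both cases set $y_{-1}=y_0=\tau'$ and $y_{m+1}=n+1$. Taking $D=y_{i+1}-1$ gives $\log\log(y_{i+1}-1)\le W_i^2$, which is also true if $D=\tau'$. Therefore
$$\lambda_1(W_{i+1})\le W_i^2+W_i+2\le(2W_i)^3.$$
Lemma 1 yields $m\ge\lambda_2(n)-\lambda_2(\tau)-O(1)$. For $k=5$ this is (5). For $k=4$ the same bound holds separately on the right of $x$, and the two bounds add up to (5).

*(Case C) $k\ge6$.* Put $\mu_0(D)=D$, $\mu_1(D)=\lambda_1(\lambda_1(D))$, and $\mu_j=\lambda_j$ for $j\ge2$.

**Lemma 4.** Let $2\le D_0<D_1$, and suppose $M(D)\ge\mu_j(D)^{1/3}$ for $D_0<D\le D_1$. Then $M$ has at least
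$$\tfrac12\bigl(\mu_{j+1}(D_1)-\mu_{j+1}(D_0)\bigr)-O(1)$$
elements in $(D_0,D_1]$. For $j\ge2$ the factor $\frac12$ may be omitted.

*Proof.* Let these elements be $y_1<\dots<y_m$, and put $y_0=D_0$ and $y_{m+1}=D_1+1$. Then $\mu_j(y_{i+1})\le y_i^3+1$. For $j=0$, it follows that $\log\log y_i$ grows by at most $2$ per step. For $j\ge2$, apply Lemma 1. For $j=1$, apply Lemma 1 after inserting $\lambda_1(y_{i+1})$ between $y_i$ and $y_{i+1}$. ∎

For odd $k$, put $M_i=R_i\cup L_i$ for $1\le i\le r$. For even $k$, put $M_1=L_1$ and $M_i=R_{i-1}\cup L_i$ for $2\le i\le r$. By (2), (3) and $L_1(D)\ge\theta(x)$, for $\tau<D\le n$ we have
$$M_r(D)\ge D^{1/3},\qquad \#M_{i+1}(D)\le2V\,M_i(D)\quad(1\le i<r).\tag{7}$$

The factor $V$ is small, uniformly in $k$. Indeed, $t=\lambda_r(D)$ exceeds $t_0$, so for $1\le j\le r-1$,
$$\mu_j(D)\ge\lambda_{r-1}(D)>A_r(t-2)\ge A_2(t+r-4)\ge t^{14(2r+1)}\ge V^2.\tag{8}$$

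We claim that for $0\le j\le r-1$,
$$M_{r-j}(D)\ge\mu_j(D)^{1/3}\qquad\text{whenever }D\le n\text{ and }\mu_j(D)>\tau.\tag{9}$$
For $j=0$ this is part of (7). Assume it for some $j<r-1$, and let $D_0$ be the largest integer with $\mu_j(D_0)\le\tau$. Then $\mu_{j+1}(D_0)\le\log\tau+3$. If $D\le n$ and $\mu_{j+1}(D)>\tau$, Lemma 4 gives $\#M_{r-j}(D)\ge\mu_{j+1}(D)/3$. By (7) and (8),
$$M_{r-j-1}(D)\ge\frac{\mu_{j+1}(D)}{6V}\ge\mu_{j+1}(D)^{1/3}.$$
This proves (9).

Finally take $j=r-1\ge2$ and $D_0=A_{r-1}(\tau)$, so that $\lambda_r(D_0)=\lambda_r(\tau)+1$. If $D_0\ge n$, then (5) is trivial. Otherwise (9) and Lemma 4 show that $M_1$ has at least $\lambda_r(n)-\lambda_r(\tau)-O(1)$ elements above $\tau$. For odd $k$ this is (5). For even $k$ the same bound holds separately for $R_1$, and the two bounds add up to (5). This completes the proof of Theorem 1. ∎

### 2.3 Idempotent semigroups

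We prove Theorem 3. Let $\mathcal F$ consist of the eight singletons in $[1,8]$ and the seven intervals
$$[2,3],\quad[4,5],\quad[6,7],\quad[1,4],\quad[3,6],\quad[5,8],\quad[2,7].$$
Every interval in $[1,8]$ is a union of at most two members of $\mathcal F$. Up to reflection, the cases to check are
$$\begin{aligned}
[1,3]&=\{1\}\cup[2,3], & [2,4]&=[2,3]\cup\{4\}, & [3,5]&=\{3\}\cup[4,5],\\
[2,5]&=[2,3]\cup[4,5], & [1,5]&=[1,4]\cup\{5\}, & [2,6]&=\{2\}\cup[3,6],\\
[1,6]&=[1,4]\cup[3,6], & [1,7]&=\{1\}\cup[2,7], & [1,8]&=[1,4]\cup[5,8].
\end{aligned}$$

Divide $[1,10B]$ into blocks $0,\dots,9$ of size $B$, and treat each block recursively. Store all suffixes of blocks $0,\dots,8$ and all prefixes of blocks $1,\dots,9$. For each $[i,j]\in\mathcal F$ and each $1\le u\le B$, store its *$u$-extension*. This is the union of blocks $i,\dots,j$ together with $u$ more elements on each side. Altogether we add $18B+15B$ intervals.

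Suppose a query has $u$ elements in its first block and $v$ elements in a different last block. If the two blocks are adjacent, use a suffix and a prefix. Otherwise let $i,\dots,j$ be the blocks strictly between them.

If $[i,j]\in\mathcal F$, use its $\min(u,v)$-extension and one suffix or prefix. If not, then $[i,j]=[i,j']\cup[i',j]$ for two members of $\mathcal F$ with $j'<j$ and $i'>i$. Use the $u$-extension of the first and the $v$-extension of the second. Both lie inside the query, and together they cover it.

So the minimum size $P_2(n)$ of such a family satisfies
$$P_2(n)\le10P_2(\lceil n/10\rceil)+33\lceil n/10\rceil.$$
This gives $P_2(n)\le3.3\,n\log_{10}n+O(n)$. ∎

## 3 The Tree Product Query

The lower bounds in Theorem 2 come from a path. In the commutative case, Theorem 1 applies directly. In a free semigroup, the left-to-right queries and the right-to-left queries each need $n\,g_k(n)-O(n)$ stored words. The only words they can share are the $n$ single letters.

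For the upper bounds, we verify the splitting property and then account for the labels being on vertices.

*The splitting property.* Decompositions of this kind are well known [Ch, BTS, FL], and we include the short proof. Root the piece $C$. Repeatedly mark a lowest vertex whose remaining subtree has more than $\ell$ vertices, and delete that subtree. This produces $z\le|C|/\ell$ marks, whose removal leaves components of size at most $\ell$.

The smallest subtree containing the marks and the exits of $C$ has at most $z+2$ leaves. It therefore has at most $z$ vertices of degree at least three, all of them in $C$. Let $Z$ consist of these vertices and the marks. Then $Z$ together with the exits is closed under medians, and hence so is $Z$. A component of $C-Z$ with three outside neighbours would contain their median, which is impossible.

Thus all the constructions of Section 2.1 apply to trees.

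*The products for $k>2$ steps.* Each route constructed in Section 2.1 has three portions: at most one main link from $u$ to an exit $u'$, at most $k-2$ minor links from $u'$ to a vertex $v'$, and at most one main link from the exit $v'$ to $v$. If a main link is absent, then $u'=u$ or $v'=v$, respectively.

For each main link, store the product along its path with the exit omitted. Store it once if the semigroup is commutative, and in both directions otherwise. For each of the $O(n)$ minor links, store the products in both directions, with and without each endpoint. Store all single labels as well.

The path from $u'$ to $v'$, including both ends, now takes at most $k-2$ steps. The rest of the query takes at most two.

*The products for two steps.* Let $c$ be the vertex chosen to split a subtree $C$. In general, store for each $u\in C$ the product from $u$ to $c$ including $c$, and the product from $c$ to $u$ excluding $c$. This gives at most $2n\log n+n$ products.

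In the commutative case, let the components of $C-c$ have sizes $n_1\ge n_2\ge\cdots$. Store only the products including $c$ in the first component, only those excluding $c$ in the second, and both kinds in the others. Together with the label of $c$, this answers every query through $c$ in two steps. The cost, apart from that label, satisfies
$$n_1+n_2+2\sum_{i\ge3}n_i\le\sum_in_i\log\frac{|C|}{n_i}.$$
Indeed, this holds term by term unless $n_3>|C|/4$. In that case the third term falls short by at most $n_3\log\frac43$. But then $n_2\le3|C|/8$, so the second term has a surplus of at least $n_2\log\frac43$.

Over the recursion, the right-hand sides telescope to at most $n\log n$. This completes the proof of Theorem 2. ∎

## 4 Open Problems

We have not determined the two-step constant for idempotent semigroups. The lower bound of [AS] and Theorem 3 place it between $1/2$ and $0.994$, and we have no reason to think that the family $\mathcal F$ is the best starting point.

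It would also be interesting to understand the linear term in Theorem 1 for small $k$. In particular, we do not know whether repeated halving is exactly optimal for two steps.
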